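\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}

\title[MZV's with mixed constant fields]{Multiple zeta values with mixed constant fields}
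\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Thakur's multiple zeta values, all summation variables run over one ring $\F_q[\theta]$. We give each variable its own finite field of constants and determine all linear and algebraic relations among the resulting numbers. They span a multigraded polynomial algebra with an explicit linear basis and a rational Hilbert series. Todd's dimension formula and the independence of multiple zeta values attached to different constant fields are special cases. The usual Frobenius difference equations are not available for these sums. We use instead a linear independence criterion based on hyperderivatives and Pad\'e approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and put $K:=\F_p(\theta)$ and $K_\infty:=\F_p((1/\theta))$. Let $\overline K$ be the algebraic closure of $K$ in a completed algebraic closure $\mathbb C_\infty$ of $K_\infty$. For each power $q$ of $p$, the monic polynomials in $\F_q[\theta]$ play the role of the positive integers. The corresponding multiple zeta values (MZV's) are due to Carlitz~\cite{Carlitz} in depth one and to Thakur~\cite{ThakurBook} in general:
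\[
\sum_{\substack{f_1,\dots,f_r\in\F_q[\theta]\text{ monic}\\ \deg f_1>\cdots>\deg f_r}}
\frac1{f_1^{s_1}\cdots f_r^{s_r}}\in K_\infty\qquad(s_1,\dots,s_r\ge1).
\]

For a fixed $q$, the relations among these numbers are known. Chang and Yu~\cite{CY} treated depth one, and Chang~\cite{Chang} showed that the algebra of MZV's is graded by the weight. The dimensions of the graded pieces were conjectured by Todd~\cite{Todd}. Following work of Ngo Dac~\cite{ND}, they were determined independently by Chang, Chen and Mishiba~\cite{CCM} and by Im, Kim, Le, Ngo Dac and Pham~\cite{IKLNP}. Recently Lai~\cite{Lai} deduced that the algebra is a polynomial ring.

When $q$ varies, no new algebraic relations appear. This was proved by Denis~\cite{Denis} for the Carlitz periods, by Chang, Papanikolas and Yu~\cite{CPY} for single zeta values, and by Matsuzuki~\cite{Matsuzuki} for all MZV's. In these works each individual sum involves only one constant field.

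Here we let the constant field vary \emph{inside} a sum. Such sums arise as soon as one multiplies MZV's belonging to different fields. If $f$ and $g$ run over the monic polynomials of $\F_q[\theta]$ and $\F_{q'}[\theta]$ respectively, then
\begin{equation}\label{eq:intro}
\sum_f\frac1f\cdot\sum_g\frac1g
=\sum_{\deg f>\deg g}\frac1{fg}+\sum_{\deg f<\deg g}\frac1{fg}+\sum_{\deg f=\deg g}\frac1{fg}.
\end{equation}
For $q\ne q'$, the results above do not say whether a given term on the right is transcendental.

To define the general sums, fix integers $1\le l_1<\cdots<l_k$ and put $q_i:=p^{l_i}$. Let $\N:=\mathbb Z_{\ge0}$, and let $e_1,\dots,e_k$ be the unit vectors of $\N^k$. A \emph{letter} is a non-zero element of $\N^k$. An \emph{index} is a finite, possibly empty, sequence $\bs=(s_1,\dots,s_r)$ of letters. Its \emph{depth} is $r$ and its \emph{weight} is $\wt(\bs):=s_1+\cdots+s_r\in\N^k$. For $d\ge0$ and $n\ge1$ put
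\[
S_{i,d}(n):=\sum_{\substack{f\in\F_{q_i}[\theta]\text{ monic}\\ \deg f=d}}\frac1{f^n}\in K,
\qquad
\xi_{i,d}:=\prod_{j=1}^d\frac1{\theta-\theta^{q_i^j}}.
\]
For a letter $a$ put $S_d(a):=\prod_{a_i>0}S_{i,d}(a_i)$ and $\xi_d^a:=\prod_i\xi_{i,d}^{a_i}$. The \emph{mixed MZV} and the \emph{mixed Carlitz multiple polylogarithm value} attached to $\bs$ are
\[
\zeta(\bs):=\sum_{d_1>\cdots>d_r\ge0}S_{d_1}(s_1)\cdots S_{d_r}(s_r),
\qquad
\Li(\bs):=\sum_{d_1>\cdots>d_r\ge0}\xi_{d_1}^{s_1}\cdots\xi_{d_r}^{s_r},
\]
with $\zeta(\emptyset)=\Li(\emptyset)=1$. One has $S_{i,d}(n)=\xi_{i,d}^n$ for $n\le q_i$ (\cite[Theorem 5.9.1]{ThakurBook}). Hence the two values agree when every letter $a$ of $\bs$ satisfies $a_i\le q_i$ for all $i$.

Let $\cZ_w$ be the $K$-span of the $\zeta(\bs)$ of weight $w$, and put $\cZ:=\sum_w\cZ_w$. The subspace $\cZ^{(i)}:=\sum_n\cZ_{ne_i}$ is the span of Thakur's MZV's for $\F_{q_i}[\theta]$. We call an index \emph{reduced} if none of its letters lies in $q_1\N\times\cdots\times q_k\N$. Our main results are the following.

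\begin{Theorem}\label{main}
The values $\Li(\bs)$, where $\bs$ runs over all reduced indices, are linearly independent over $\overline K$. Those of weight $w$ form a $K$-basis of $\cZ_w$. In particular, $\cZ=\bigoplus_w\cZ_w$ is an $\N^k$-graded algebra, and
\begin{equation}\label{eq:hilbert}
\sum_{w\in\N^k}(\dim_K\cZ_w)X^w
=\Big(1+\prod_{i=1}^k\frac1{1-X_i^{q_i}}-\prod_{i=1}^k\frac1{1-X_i}\Big)^{-1}.
\end{equation}
Every $\overline K$-linear relation among the $\Li(\bs)$ is a linear combination of the explicit relations \eqref{eq:relation} below.
\end{Theorem}

Define integers $n_w$ by writing the series \eqref{eq:hilbert} as $\prod_{w\ne0}(1-X^w)^{-n_w}$.

\begin{Theorem}\label{mainalg}
The $K$-algebra $\cZ$ is a polynomial ring on homogeneous generators, with $n_w$ generators of weight $w$. Consequently, if $W\subset\N^k$ is finite and contains every $w'\in\N^k$ with $w'\le w$ for some $w\in W$, then
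\[
\trdeg_{\overline K}\overline K\big(\zeta(\bs)\mid\wt(\bs)\in W\big)=\sum_{0\ne w\in W}n_w.
\]
Moreover, $\cZ^{(1)}\otimes_K\cdots\otimes_K\cZ^{(k)}$ embeds in $\cZ$, and $\cZ$ is a polynomial ring over it.
\end{Theorem}

For example, let $q\neq q'$ in \eqref{eq:intro}. Then the two factors on the left and any two terms on the right are four algebraically independent numbers.

For $k=1$, Theorem \ref{main} recovers the grading of \cite{Chang} and the dimension formula and polylogarithmic basis of \cite{CCM,IKLNP}, while Theorem \ref{mainalg} recovers the polynomiality proved in \cite{Lai}. The embedding of the tensor product gives the main theorem of \cite{Matsuzuki}. We use none of these transcendence results. The new cases are the weights with at least two non-zero coordinates. Each basis element of such a weight is transcendental over the field generated by Thakur's MZV's for all constant fields together (Corollary \ref{cor:new}).

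The known proofs for MZV's express them as periods of $t$-motives \cite{AT}, and then apply the criterion of Anderson, Brownawell and Papanikolas \cite{ABP} or Papanikolas' theorem \cite{Papanikolas}. They need a Frobenius twist which shifts all the degrees $d_j$ by the same amount. In a mixed sum, replacing $d$ by $d+1$ raises $\theta$ to the power $q_1$ in one factor and to the power $q_2$ in another. Passing to a common power of Frobenius, as in \cite{CPY,Matsuzuki}, shifts the degrees by different amounts and destroys the inequalities between them.

We therefore keep only a weaker property: the normalized tails of the deformed sums have coefficients which are $p^n$-th powers. Theorem \ref{criterion} shows that this is enough, provided that the deformed sums satisfy an inequality of Liouville type. Most of the work goes into proving that inequality.

Several ingredients have earlier models.
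\begin{itemize}
\item The relations \eqref{eq:relation} adapt those of Thakur \cite{ThakurRel}, Todd \cite{Todd}, and Im, Kim and Ngo Dac \cite{IKN}. For $k=1$, their compatibility with deconcatenation is found in \cite{Mishiba,Lai}.
\item Proposition \ref{system} is a version in several variables of \cite[Theorem 4.3.5]{CCM}.
\item We pass from Theorem \ref{main} to Theorem \ref{mainalg} by Lai's argument.
\item Hyperderivatives have long been used in transcendence theory (see \cite{BD}), and their link with descent to $p^n$-th powers is standard (see \cite{MvdP}). Differentiating a minimal relation is a classical device of differential algebra.
\end{itemize}

Section \ref{SPrelim} proves the spanning part of Theorem \ref{main} and introduces heights and deformation series. Section \ref{SMain} opens with an example. We prove the criterion in \S\ref{SScriterion} and the Liouville inequality in \S\S\ref{SSsystem}--\ref{SSestimate}. The main theorems are deduced in \S\ref{SSproofs}.

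\section{Preliminaries}\label{SPrelim}

For $a\in\mathbb Z^k$ and a $k$-tuple $z$, we write $|a|:=\sum_ia_i$, $qa:=(q_1a_1,\dots,q_ka_k)$, $(q-1)a:=qa-a$, and $z^a:=\prod_iz_i^{a_i}$. Inequalities between vectors are meant coordinatewise, and $a\equiv b\pmod q$ means that $a_i\equiv b_i\pmod{q_i}$ for all $i$. Thus an index is reduced if and only if all its letters satisfy $a\not\equiv0\pmod q$. The concatenation of indices $\br$ and $\bu$ is written $(\br,\bu)$. The valuation $v$ of $\mathbb C_\infty$ is normalized by $v(\theta)=-1$.

\subsection{The harmonic product and power sums}

Let $\fH$ be the $K$-vector space with the indices as a basis. The \emph{harmonic product} on $\fH$ has unit $\emptyset$ and is defined by
\[
(a,\br)*(b,\bs)=\big(a,\br*(b,\bs)\big)+\big(b,(a,\br)*\bs\big)+(a+b,\br*\bs).
\]
It is commutative and associative, and $\Delta(\bs):=\sum_{(\br,\bu)=\bs}\br\otimes\bu$ is an algebra homomorphism (\cite{Hoffman}; the identities involved have integer coefficients). Let $\Li_{<n}(\bs)$ and $\zeta_{<n}(\bs)$ denote the sums restricted to $d_1<n$. The linear maps $\Li_{<n}$ and $\Li$ on $\fH$ are algebra homomorphisms.

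\begin{Lemma}\label{samespan}
The values $\Li(\bs)$ of weight $w$ span $\cZ_w$. In particular, $\cZ_w\cZ_{w'}\subset\cZ_{w+w'}$.
\end{Lemma}

\begin{proof}
Let $V_w$ be the $\F_p$-span of the sequences $(\Li_{<d}(\bs))_{d\ge0}$ with $\wt(\bs)=w$, so that $V_wV_{w'}\subset V_{w+w'}$. By Thakur's product formula (\cite{ThakurShuffle}, see also \cite{Chen}), for $n\ge2$ there are $c_j\in\F_p$, independent of $d$, such that
\[
S_{i,d}(n)=S_{i,d}(1)S_{i,d}(n-1)+\sum_{0<j<n}c_jS_{i,d}(n-j)\sum_{d'<d}S_{i,d'}(j).
\]
Since $S_{i,d}(1)=\xi_{i,d}$, induction on $n$ shows that the sequence $S_{i,d}(n)-\xi_{i,d}^n$ lies in $\sum_{0<j<n}\xi_{i,d}^{n-j}V_{je_i}$. Taking the product over $i$, we get
\[
S_d(a)-\xi_d^a\in\sum_{b\le a,\ b\ne0,a}\xi_d^bV_{a-b}.
\]
These formulas are unitriangular. Hence $\sum_aS_d(a)V_{w-a}=\sum_a\xi_d^aV_{w-a}$, where $a$ runs over the letters with $a\le w$. Taking partial sums over $d$ and using induction on $|w|$, we find that $V_w$ is also the span of the sequences $(\zeta_{<d}(\bs))_d$ of weight $w$. Now let $d\to\infty$.
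\end{proof}

\subsection{Linear relations}

Put $\lambda_i:=\theta-\theta^{q_i}$, and let $y_i$ be the index whose only letter is $(q_i-1)e_i$. Induction on $n\ge0$ gives $\lambda_i\Li_{<n}(y_i)=(\theta-\theta^{q_i^n})^{q_i}\xi_{i,n}^{q_i-1}$. With the convention $\xi_{i,-1}:=0$, this is Thakur's identity \cite{ThakurRel}
\begin{equation}\label{eq:fund}
\xi_{i,n-1}^{q_i}=\lambda_i\,\xi_{i,n}\Li_{<n}(y_i)\qquad(n\ge0).
\end{equation}
For a letter $a$ and an index $\bs=(s_1,\dots,s_r)$, define
\[
a\triangleright\bs:=(a,\bs)+(a+s_1,s_2,\dots,s_r),\qquad
\bs\triangleleft a:=(\bs,a)+(s_1,\dots,s_{r-1},s_r+a),
\]
where the second terms are omitted if $\bs=\emptyset$. Let $y^a$ be the harmonic product in which $y_i$ occurs $a_i$ times. For indices $\br,\bs$ and a letter $a$, put
\begin{equation}\label{eq:relation}
\cR(\br,a,\bs):=(\br,\ qa\triangleright\bs)-\lambda^a\,(\br\triangleleft a,\ y^a*\bs)\in\fH.
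\end{equation}
This element is homogeneous of non-zero weight.

\begin{Lemma}\label{relations}
Let $B$ be a commutative $K$-algebra of finite dimension. Let $\gamma\colon\fH\to B$ be a $K$-algebra homomorphism which kills every $y_i$ and every $\cR(\br,a,\bs)$. Then $(\Li\otimes\gamma)\Delta$ kills every $\cR(\br,a,\bs)$. In particular, $\Li(\cR(\br,a,\bs))=0$.
\end{Lemma}

\begin{proof}
The homomorphisms $\phi_n:=(\Li_{<n}\otimes\gamma)\Delta\colon\fH\to B$ satisfy $\phi_0=\gamma$, $\phi_n(y_i)=\Li_{<n}(y_i)$, and
\[
(\phi_{n+1}-\phi_n)(b,\bu)=\xi_n^b\,\phi_n(\bu)
\]
for each letter $b$. By \eqref{eq:fund},
\[
\psi_n:=\xi_{n-1}^{qa}\,\phi_n(\bs)=\lambda^a\xi_n^a\,\phi_n(y^a*\bs).
\]
We claim that $\phi_n(\cR(\br,a,\bs))$ equals $\psi_n$ if $\br=\emptyset$, and equals $0$ otherwise. This holds for $n=0$, since $\psi_0=0$. Assume it for $n$.

We have $(\phi_{n+1}-\phi_n)(qa\triangleright\bs)=\xi_n^{qa}\phi_{n+1}(\bs)=\psi_{n+1}$. So $\phi_{n+1}-\phi_n$ sends $\cR(\emptyset,a,\bs)$ to $\psi_{n+1}-\psi_n$. It sends
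\[
\cR((b),a,\bs)=\big(b,\cR(\emptyset,a,\bs)\big)-\lambda^a(b+a,\,y^a*\bs)
\]
to $\xi_n^b\psi_n-\xi_n^b\psi_n=0$. For $\br\ne\emptyset$, it sends $\cR((b,\br),a,\bs)=(b,\cR(\br,a,\bs))$ to $0$. This proves the claim.

As $\psi_n\to0$ in $K_\infty\otimes_KB$, the first assertion follows. For the last one, take $\gamma$ to be the projection to weight zero.
\end{proof}

\begin{Proposition}\label{spanning}
The weight $w$ part of $\fH$ is spanned by the reduced indices and the elements \eqref{eq:relation} of weight $w$.
\end{Proposition}

\begin{proof}
For each non-reduced index $\bu$ of weight $w$, choose an expression $\bu=(\br,qa,\bs)$ and consider $\cR(\br,a,\bs)$. Its coefficients lie in $\F_p[\theta]$. Modulo $\theta$, it equals $\bu$ plus at most one index of smaller depth. The coefficients of the non-reduced indices in these elements therefore form a square matrix whose determinant is congruent to $1$ modulo $\theta$. This matrix is invertible over $K$.
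\end{proof}

\subsection{Hyperderivatives and heights}\label{SSheights}

Let $L\subset\mathbb C_\infty$ be a finite Galois extension of $K$, with field of constants $\F$ and closure $\hat L$. Let $\Sigma$ be the finite set of places of $L$ which are poles of $\theta$ or are ramified over $K$. Let $\cO$ be the ring of elements of $L$ which are regular outside $\Sigma$. The \emph{height} of $f\in\cO$ is
\[
h(f):=\max\big(\{0\}\cup\{-\ord_{\mathfrak p}f\mid\mathfrak p\in\Sigma\}\big).
\]
The height of a polynomial, vector or matrix over $\cO$ is the largest height of its coefficients. The height is Galois invariant, and satisfies $h(f+g)\le\max(h(f),h(g))$ and $h(fg)\le h(f)+h(g)$.

Implied constants may depend on $L$. Let $\deg_Lf$ denote the degree of the polar divisor of $f$. A non-zero function has as many zeros as poles, so
\begin{equation}\label{eq:liouville}
|v(f)|=O(h(f)),\qquad\deg_L(f/g)=O(h(f)+h(g))\qquad(f,g\in\cO\setminus\{0\}).
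\end{equation}

Since $L/K$ is separable, there is a unique ring homomorphism
\[
\cT\colon L\to L[[\epsilon]],\qquad\cT(f)=\sum_{j\ge0}\partial^j(f)\,\epsilon^j,
\]
with $\partial^0=\mathrm{id}$ and $\cT(\theta)=\theta+\epsilon$. The maps $\partial^j$ are the \emph{hyperderivatives} with respect to $\theta$. Let $t$ be a new variable, and extend $\cT$ to $L(t)$ by $\cT(t)=t$.

\begin{Lemma}\label{hyper}
\begin{enumerate}
\item An element $f\in L(t)$ satisfies $\cT(f)\equiv f\pmod{\epsilon^{p^n}}$ if and only if $f\in L^{p^n}(t)$.
\item The maps $\partial^j$ extend continuously to $\hat L$, and $v(\partial^jf)\ge v(f)-O(j)$ for $f\in\hat L$. For $j<p^n$ they are $\hat L^{p^n}$-linear.
\item We have $\partial^j\cO\subset\cO$ and $h(\partial^jf)\le h(f)+O(j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The kernel of $\partial^1$ on $L$ is $L^p$, and $\cT(f^p)=\cT(f)^p$. Induction on $n$ gives (1) for $f\in L$. The general case follows from $L(t)=L\otimes_{L^{p^n}}L^{p^n}(t)$.

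Write the completion of $L$ at a place $\mathfrak p$ as $\F_{\mathfrak p}((z))$. As $d\theta/dz\ne0$, the equation $\theta(z+\eta)=\theta(z)+\epsilon$ has a convergent power series solution $\eta(\epsilon)$ with $\eta(0)=0$. The homomorphism $f\mapsto f(z+\eta)$ extends $\cT$. On a small enough disc we have $|\eta|<|z|$, and hence $|f(z+\eta)|\le|f|$. Cauchy's inequality gives $\ord_{\mathfrak p}\partial^jf\ge\ord_{\mathfrak p}f-C_{\mathfrak p}j$. If $\mathfrak p\notin\Sigma$, we may take $z=\theta-\alpha$ with $\alpha\in\F_{\mathfrak p}$ and $\eta=\epsilon$, so $\partial^j$ preserves $\F_{\mathfrak p}[[z]]$. This proves (2) and (3).
\end{proof}

\begin{definition}
Let $D\ge1$ be an integer. A polynomial in $\cO[t]$, or a vector or matrix of such polynomials, has \emph{size at most $D$} if its degree in $t$ is at most $D$ and its height is at most $p^D$. A \emph{quotient of size at most $D$} is a quotient of two polynomials of size at most $D$.
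\end{definition}

\begin{Lemma}\label{small}
Let $G\in\cO[t]$ be non-zero and of size at most $D$.
\begin{enumerate}
\item Every coefficient $\beta$ of a monic divisor of $G$ in $L[t]$ satisfies $\deg_L\beta=O(p^D)$.
\item There is a constant $C$, depending only on $L$, such that the following holds for $n\ge CD$. We have $G(\theta^{p^n})\ne0$. Every monic divisor of $G$ lying in $L^{p^n}[t]$ lies in $\F[t]$. Every quotient of size at most $D$ lying in $L^{p^n}(t)$ lies in $\F(t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\alpha$ be the leading coefficient of $G$, and let $g$ be a monic divisor. Gauss's lemma at each place gives $\alpha g\in\cO[t]$ and $h(\alpha g)\le h(G)$. So (1) follows from \eqref{eq:liouville}.

By \eqref{eq:liouville}, the leading term of $G(\theta^{p^n})$ dominates the others when $n\ge CD$. A non-constant $\beta\in L^{p^n}$ has $\deg_L\beta\ge p^n$, so the assertion on divisors follows from (1). Finally, write a non-zero quotient as $\beta g_1/g_2$ with $\beta\in L$ and $g_1,g_2$ monic and coprime. If it lies in $L^{p^n}(t)$, then $\beta$, $g_1$ and $g_2$ are defined over $L^{p^n}$, and the same bounds apply to them.
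\end{proof}

\subsection{Deformation series}\label{SSdeform}

Let $\mathbb T$ be the Tate algebra of power series in $t$ over $\hat L$ whose coefficients tend to zero. We extend $v$ to the Gauss valuation on $\mathbb T$ and on its field of fractions. The $\partial^j$ act on $\mathbb T$ coefficientwise. As in \cite{AT,Chang}, we deform the sums by putting
\[
x_{i,d}:=\prod_{j=1}^d\frac1{t-\theta^{q_i^j}},\qquad
\cL_\bs:=\sum_{d_1>\cdots>d_r\ge0}x_{d_1}^{s_1}\cdots x_{d_r}^{s_r}\in\mathbb T.
\]
This series converges for $|t|\le|\theta|$, and $\cL_\bs(\theta)=\Li(\bs)$. Let $\cL_{\bs,<n}$ be the partial sum with $d_1<n$. We also put
\[
\theta_n:=(\theta^{q_1^n},\dots,\theta^{q_k^n}),\qquad
\Omega_i:=\prod_{j\ge1}\Big(1-\frac t{\theta^{q_i^j}}\Big),\qquad\Omega:=\Omega_1\cdots\Omega_k.
\]
Then $v(\Omega)=0$ and $\Omega(\theta)\neq0$. For $a\in\mathbb Z^k$ and $n\ge1$ we have $x_{n-1}^a=(t-\theta_n)^ax_n^a$.

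Fix $m\ge1$, and let $\cI$ be the finite set of reduced indices with $|\wt(\bs)|\le m$. Order $\cI$ totally, in such a way that $|\wt(\bs)|$ is non-decreasing. Let $\cL$ be the column vector $(\cL_\bs)_{\bs\in\cI}$. For $n\ge1$, let $G_n$ be the column vector with entries
\[
G_{\bs,n}:=x_{n-1}^{-\wt(\bs)}\sum_{d_1>\cdots>d_r\ge n}x_{d_1}^{s_1}\cdots x_{d_r}^{s_r}.
\]
Only factors $t-\theta^{q_i^j}$ with $j\ge n$ occur in $G_{\bs,n}$. Hence the coefficients of $G_n$ lie in $K_\infty^{p^n}$.

Put $\Pi_n:=(x_{1,n-1}\cdots x_{k,n-1})^{-m}$. Splitting the sums at $n$ gives
\begin{equation}\label{eq:split}
\Pi_n\cL=A_nG_n.
\end{equation}
Here the $(\bs,\br)$-entry of $A_n$ is $\Pi_nx_{n-1}^{\wt(\br)}\cL_{\bu,<n}$ if $\bs=(\br,\bu)$ for some $\bu$, and is $0$ otherwise. The matrix $A_n$ is lower triangular, has entries in $\F_p[t,\theta]$, and has size $O(n)$. Its diagonal entries do not vanish at $t=\theta$.

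\section{Linear and algebraic independence of mixed MZV's}\label{SMain}

We keep the field $L$ of \S\ref{SSheights}. The proof is organized around the following quantitative form of linear independence over $L(t)$.

\begin{definition}
A column vector $f\in\mathbb T^r$ is \emph{Diophantine over $L$} if there is a constant $C$ such that $v(cf)\le p^{CD}$ for every $D\ge1$ and every non-zero row vector $c\in\cO[t]^r$ of size at most $D$.
\end{definition}

\subsection{A simple example}

We first illustrate the argument on the last sum in \eqref{eq:intro}. Nothing in this subsection is used later.

Take $k=2$ and $\bs=(e_1+e_2)$, so that $\cL_\bs=\sum_dx_{1,d}x_{2,d}$. Suppose that $\Li(\bs)\in L$. The criterion of \S\ref{SScriterion} then produces $c\in L(t)$ such that $c+\cL_\bs$ is very small compared with the size of $c$. Put
\[
Q_n:=\frac{c+\cL_{\bs,<n}}{x_{1,n-1}x_{2,n-1}},
\qquad\text{so that}\qquad
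Q_{n+1}=(t-\theta^{q_1^n})(t-\theta^{q_2^n})Q_n+1.
\]
The function $Q_n$ is very close to $-G_{\bs,n}$. This forces $Q_n\in L^{p^n}(t)$ for a long range of $n$. By the rigidity result of \S\ref{SSrigid}, there is then a single polynomial $Q\in\F(t)[U_1,U_2]$ with $Q_n=Q(\theta_n)$ and
\[
Q(U_1^{q_1},U_2^{q_2})=(t-U_1)(t-U_2)Q(U_1,U_2)+1.
\]
Clearly $Q\ne0$, and comparing degrees gives $(q_2-1)\deg_{U_2}Q=1$. This is impossible because $q_2>2$.

In the general case the last equation becomes a triangular system, which we study in \S\ref{SSsystem}.

\subsection{A criterion for linear independence}\label{SScriterion}

\begin{Theorem}\label{criterion}
Let $f=\sum_jf_jt^j\in K_\infty[[t]]^r$ be a column vector with the following properties.
\begin{enumerate}
\item There is $\delta>0$ such that $v(f_j)\ge p^{\delta j}$ for all large $j$.
\item For each $n\ge1$ we have $f=B_ng_n$, where $g_n\in K_\infty^{p^n}[[t]]^r$ converges everywhere, $B_n$ is an $r\times r$ matrix over $\F_p[t,\theta]$ with entries of total degree at most $p^{O(n)}$, and $\det B_n|_{t=\theta}\ne0$.
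\item The vector $f$ is Diophantine over $L$.
\end{enumerate}
Then the coordinates of $f(\theta)$ are linearly independent over $L$.
\end{Theorem}

\begin{proof}
Suppose that $\rho f(\theta)=0$ for a non-zero row vector $\rho\in\cO^r$. Identify $t$ with $\theta+\epsilon$ and write $f=\sum_j\tilde f_j\epsilon^j$. By (1), we have $v(\tilde f_j)\ge p^{\delta j/2}$ for large $j$. Let $n$ be large and put $M:=p^n$. The implied constants below do not depend on $n$.

\emph{Step 1: a relation of high order.}
Apply $\cT$ to the equality $\rho B_n(\theta)g_n(\theta)=0$ in $\hat L$. By Lemma \ref{hyper}~(2), we have $\cT(g_n(\theta))\equiv g_n(\theta+\epsilon)$ modulo $\epsilon^M$. Let $R\in\cO[\epsilon]^r$ be the truncation modulo $\epsilon^M$ of the row vector
\[
\cT\big(\rho B_n(\theta)\big)\cdot\adj(B_n)|_{t=\theta+\epsilon}.
\]
Since $\adj(B_n)f=\det(B_n)g_n$, we obtain
\begin{equation}\label{eq:R}
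Rf\equiv0\pmod{\epsilon^M},\qquad R(0)=\det B_n(\theta)\cdot\rho\ne0,\qquad h(R)\le p^{O(n)}.
\end{equation}

\emph{Step 2: construction of a linear form.}
For $J\ge0$, let $\mathcal K(J)$ be the space of column vectors $P\in L[\epsilon]^r$ with $\deg P\le J$ and $RP\equiv0\pmod{\epsilon^M}$. Let $W(J)$ be its span over $L(\epsilon)$.

If $rJ<M$, then $\dim W(J)<r$. Indeed, let $\mathcal P$ be a square matrix with columns in $\mathcal K(J)$. Then $R\det\mathcal P\equiv0$ modulo $\epsilon^M$, so $\epsilon^M$ divides $\det\mathcal P$. As $\deg\det\mathcal P<M$, we get $\det\mathcal P=0$.

For large $n$ we have $rn^{r+2}<M$. Hence there is $J\in\{n^2,n^3,\dots,n^{r+1}\}$ with
\[
W(J)=W(nJ)\ne L(\epsilon)^r.
\]
The space $\mathcal K(J)$ is defined by $M$ linear equations of height at most $h(R)$. By Cramer's rule, it is spanned by vectors in $\cO[\epsilon]^r$ of height at most $Mh(R)$. Choose a basis of $W(J)$ among these vectors. A second use of Cramer's rule gives a non-zero row vector $c\in\cO[\epsilon]^r$ which annihilates $W(J)$, of degree at most $rJ$ and height at most $p^{O(n)}$. Bounds of the same form hold for $c$ as a polynomial in $t$. Since $J\ge n^2$, the size of $c$ is at most $rJ$ for large $n$.

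\emph{Step 3: the linear form is small.}
Let $P$ vary over the vectors of degree at most $nJ$. Each coefficient of $cP$ in $\epsilon$ is a linear form in $P$, and it vanishes on $\mathcal K(nJ)\subset W(J)$. It is therefore a linear combination of the first $M$ coefficients of $RP$. By Cramer's rule and \eqref{eq:liouville}, the multipliers can be chosen with valuation at least $-p^{O(n)}$. These identities remain true for $P$ with coefficients in $\hat L$.

Take $P=\sum_{j\le nJ}\tilde f_j\epsilon^j$. By \eqref{eq:R}, we have $RP\equiv-R(f-P)$ modulo $\epsilon^M$. Thus the first $M$ coefficients of $RP$, and hence all the coefficients of $cP$, have valuation at least $p^{\delta nJ/2}-p^{O(n)}$. The Gauss valuation of $\epsilon=t-\theta$ is $-1$. So the decomposition $cf=cP+c(f-P)$ gives
\[
v(cf)\ge p^{\delta nJ/3}
\]
for large $n$. On the other hand, (3) gives $v(cf)\le p^{CrJ}$. This is a contradiction once $n>3Cr/\delta$.
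\end{proof}

\subsection{A system of difference equations}\label{SSsystem}

Let $U=(U_1,\dots,U_k)$ be variables, and write $U^q:=(U_1^{q_1},\dots,U_k^{q_k})$. The next proposition is the only step in the proof of linear independence which uses that the indices are reduced.

\begin{Proposition}\label{system}
Let $w\in\N^k$, and write $w(\br):=w-\wt(\br)$. Let $(Q_\br)$ be a non-zero family in $\F(t)[U]$, indexed by the reduced indices with $\wt(\br)\le w$, such that
\begin{equation}\label{eq:system}
Q_\br(U^q)=(t-U)^{w(\br)}Q_\br(U)+\sum_a(t-U)^{w(\br)-a}Q_{(\br,a)}(U).
\end{equation}
Here $a$ runs over the letters with $a\le w(\br)$ and $a\not\equiv0\pmod q$. Then $w=(q-1)\mu$ for some $\mu\in\N^k$. Moreover, $U^\mu$ occurs in $Q_\emptyset$, and every monomial of $Q_\emptyset$ divides $U^\mu$.
\end{Proposition}

\begin{proof}
We have $\deg_{U_i}Q_\br\le w(\br)_i/(q_i-1)$ by induction on $|w(\br)|$. Otherwise the left side of \eqref{eq:system} would have larger degree in $U_i$ than every term on the right.

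After multiplying the family by an element of $\F(t)^\times$, we may assume that all $Q_\br$ lie in $\F[t,U]$ and that they are not all divisible by $t$. Put $\bar Q_\br:=Q_\br|_{t=0}$. We prove the following statements by induction on $|w(\br)|$.
\begin{itemize}
\item[(a)] Every monomial $U^\nu$ of $\bar Q_\br$ satisfies $(q-1)\nu=w(\br)$.
\item[(b)] If $\bar Q_\br=0$, then $\bar Q_{(\br,a)}=0$ for all $a$.
\end{itemize}
By the induction hypothesis, each non-zero $\bar Q_{(\br,a)}$ is a scalar multiple of $U^{\nu(a)}$, where $(q-1)\nu(a)=w(\br)-a$. Hence \eqref{eq:system} at $t=0$ reads
\begin{equation}\label{eq:zero}
\bar Q_\br(U^q)=\pm U^{w(\br)}\bar Q_\br(U)+\sum_{a\,:\,\bar Q_{(\br,a)}\ne0}\gamma_aU^{q\nu(a)},\qquad\gamma_a\in\F^\times.
\end{equation}
The vectors $\nu(a)$ are distinct, which proves (b).

Equation \eqref{eq:zero} shows that $U^{w(\br)}\bar Q_\br\in\F[U^q]$. So every exponent $\nu$ of $\bar Q_\br$ satisfies $\nu\equiv-w(\br)\pmod q$. In contrast,
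\[
\nu(a)\equiv a-w(\br)\not\equiv-w(\br)\pmod q.
\]
Therefore the monomial $U^{q\nu}$ on the left of \eqref{eq:zero} does not occur in the last sum, and it must occur in $U^{w(\br)}\bar Q_\br$. Thus the finite set of exponents of $\bar Q_\br$ is stable under $\nu\mapsto q\nu-w(\br)$. This map multiplies $\nu_i-w(\br)_i/(q_i-1)$ by $q_i$, so every exponent is a fixed point. This proves (a).

Since some $\bar Q_\br$ is non-zero, (b) gives $\bar Q_\emptyset\ne0$. The proposition follows from (a) and the degree bound.
\end{proof}

\subsection{Rigidity of recurrences}\label{SSrigid}

The coordinates of $\theta_n$ are all powers of $\theta$. We now show that, in the recurrences which concern us, they nevertheless behave like independent variables.

In this subsection and the next, our objects depend on a parameter $E$ which tends to infinity. We are given positive integers $D=D(E)$ and $N=N(E)$ with $N/D\to\infty$. Implied constants are independent of $E$ and $n$.

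We call $P\in\F(t)[U]$ \emph{moderate} if $\deg_UP=O(1)$ and $P=\tilde P/g_0$, where $\tilde P\in\F[t,U]$ and $g_0\in\F[t]$ have degree $O(D)$ in $t$.

\begin{Proposition}\label{rigid}
Fix $\omega\in\mathbb Z^k$. Let $P$ be moderate, and let $Q_1,Q_2,\ldots\in L(t)$ satisfy
\begin{equation}\label{eq:rec}
Q_{n+1}=(t-\theta_n)^\omega Q_n+P(\theta_n)\qquad(n\ge1).
\end{equation}
Assume that $Q_n$ is a quotient of size $O(D+n)$, and that $Q_n\in L^{p^n}(t)$ for $n\le N$. Then the following statements hold for all large $E$.
\begin{enumerate}
\item If $P=0$ and $\omega=0$, then $Q_n=Q_1$ is a moderate element of $\F(t)$.
\item If $P=0$ and $\omega\ne0$, then $Q_n=0$ for all $n$.
\item If $\omega$ is a letter, then there is a moderate $Q$ such that $Q_n=Q(\theta_n)$ for all $n$ and $Q(U^q)=(t-U)^\omega Q(U)+P(U)$.
\end{enumerate}
\end{Proposition}

Let $l$ be the least common multiple of $l_1,\dots,l_k$. We will use the following observation twice:
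\begin{equation}\label{eq:divisors}
\text{if $j\equiv l_{i_0}\pmod l$, then $l_{i_0}\mid j$, and $l_i\nmid j$ for all $i>i_0$.}
\end{equation}

\begin{proof}[Proof of (1) and (2)]
In case (1), we have $Q_1=Q_N\in L^{p^N}(t)$, and Lemma \ref{small} applies.

In case (2), suppose that $Q_1\ne0$. Let $i_0$ be the least $i$ with $\omega_i\ne0$. By Lemma \ref{small}, there is a positive integer $j=O(D)$ with $j\equiv l_{i_0}\pmod l$ such that $Q_1$ has neither a zero nor a pole at $t=\theta^{p^j}$. For large $E$ we have $j<N$. By \eqref{eq:divisors}, the order of
\[
Q_N=Q_1\prod_{n=1}^{N-1}(t-\theta_n)^\omega
\]
at this point is $\sum_{l_i\mid j}\omega_i=\omega_{i_0}$.

Since $\theta\notin L^p$, the minimal polynomial of $\theta^{p^j}$ over $L^{p^N}$ is $(t-\theta^{p^j})^{p^{N-j}}$. As $Q_N\in L^{p^N}(t)$, it follows that $p^{N-j}$ divides $\omega_{i_0}$. This is impossible for large $E$.
\end{proof}

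\begin{proof}[Proof of (3)]
\emph{Step 1: reduction to polynomials over $\F(\theta)$.}
For $\sigma\in\operatorname{Gal}(L/\F(\theta))$, part (2) applies to the sequence $\sigma Q_n-Q_n$. Hence $Q_n\in\F(\theta)(t)$. By Lemma \ref{hyper}~(1), applied to $L$ and to $\F(\theta)$, we get $Q_n\in\F(\theta^{p^n})(t)$ for $n\le N$.

Let $g_0$ be the denominator of $P$ as above. For $n\ge1$, let $g_n$ be the monic denominator of $Q_n$ as a rational function of $t$. By \eqref{eq:rec}, each $g_n$ divides $g_0g_1$, and $g_0g_1$ divides a non-zero polynomial of size $O(D)$. Lemma \ref{small} gives $n_1=O(D)$ with $g_{n_1}\in\F[t]$.

Multiply $P$ and all $Q_n$ by $g_0g_{n_1}$. We may then assume that $P\in\F[t,U]$ and that $Q_n\in\F(\theta)[t]$ for all $n\ge n_1$. Choose an integer $D'\ge0$ with $\deg_tP\le D'=O(D)$.

\emph{Step 2: the candidate for $Q$.}
Write $P=\sum_jP_j(U)t^j$ and $(t-U)^\omega=\sum_{\nu=0}^{|\omega|}\pi_\nu(U)t^{|\omega|-\nu}$. Define $\alpha_j\in\F[U]$ by $\alpha_j:=0$ for $j>D'$ and, for $j=D',\dots,0$, by
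\begin{equation}\label{eq:alpha}
\alpha_j(U):=\alpha_{j+|\omega|}(U^q)-\sum_{\nu=1}^{|\omega|}\pi_\nu(U)\alpha_{j+\nu}(U)-P_{j+|\omega|}(U).
\end{equation}
Put
\[
Q:=\sum_{j\ge0}\alpha_jt^j,\qquad\Xi:=Q(U^q)-(t-U)^\omega Q(U)-P(U).
\]
We have $\deg_U\Xi\le p^{O(D)}$. Choose $n_2\ge n_1$ with $n_2=O(D)$ and $p^{n_2}>\deg_U\Xi$. Put $n_3:=n_2+D'+2$.

\emph{Step 3: we have $\deg_tQ_n\le D'$ for $n_2\le n\le n_3$.}
Suppose that this fails for some such $n$. From that point on, the degree increases by $|\omega|$ at each step. Write $\omega=p^\kappa\omega'$ with some $\omega_i'$ prime to $p$, and let $i_0$ be the least such $i$. Put $n_4:=n_3+p^\kappa$. Then $\deg_tQ_n>D'+p^\kappa$ for all $n\ge n_4$.

For $n\ge n_4$, let $\beta_n$ be the coefficient of $t^{\deg_tQ_n-p^\kappa}$ in $Q_n$, divided by the leading coefficient. We have
\[
(t-U)^\omega=t^{|\omega|}-\Big(\sum_i\omega_i'U_i^{p^\kappa}\Big)t^{|\omega|-p^\kappa}+(\text{lower terms in }t).
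\]
Hence \eqref{eq:rec} gives $\beta_{n+1}=\beta_n-\sum_i\omega_i'\theta^{p^{\kappa+l_in}}$, and so
\[
\beta_{n_4}=\beta_N+\sum_{n=n_4}^{N-1}\sum_{i=1}^k\omega_i'\theta^{p^{\kappa+l_in}},\qquad\beta_N\in\F(\theta^{p^N}).
\]
Expand $\beta_{n_4}=\sum_\nu b_\nu\theta^\nu$ in $\F((\theta))$. For $0<\nu<p^N$, we see that $b_\nu=0$ unless $\nu$ is a power of $p$. By \eqref{eq:divisors}, we have $b_\nu=\omega'_{i_0}\ne0$ whenever
\begin{equation}\label{eq:nu}
\nu=p^{\kappa+j},\qquad j\equiv l_{i_0}\pmod l,\qquad l_kn_4\le j<N-\kappa.
\end{equation}

On the other hand, $n_4=O(D)$. By Lemma \ref{small}~(1), $\beta_{n_4}$ is a quotient of two polynomials in $\theta$ of degree at most $H$, where $H\le p^{O(D)}$. So for $\nu>H$, the coefficient $b_\nu$ is a linear combination of $b_{\nu-1},\dots,b_{\nu-H}$. For large $E$ we can choose $\nu>2H$ satisfying \eqref{eq:nu}. Then these $H$ coefficients vanish while $b_\nu\neq0$, a contradiction.

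\emph{Step 4: conclusion.}
Compare the coefficients of $t^{j+|\omega|}$ in \eqref{eq:rec} with \eqref{eq:alpha}. By Step 3 and descending induction on $j\le D'$, the coefficient of $t^j$ in $Q_n$ is $\alpha_j(\theta_n)$ for $n_2\le n\le n_2+j+1$. Thus $Q_n=Q(\theta_n)$ for $n=n_2$ and $n=n_2+1$, and hence $\Xi(\theta_{n_2})=0$.

By the uniqueness of expansions in base $p^{n_2}$, distinct monomials of $\Xi$ in $U$ specialize to distinct powers of $\theta$. Therefore $\Xi=0$. The sequences $Q_n$ and $Q(\theta_n)$ both satisfy \eqref{eq:rec} and agree at $n_2$, so they agree for all $n$. Finally, $\Xi=0$ implies $\deg_{U_i}Q\le\max(\omega_i,\deg_{U_i}P)$, so $Q$ is moderate.
\end{proof}

\subsection{The Liouville inequality for the deformation series}\label{SSestimate}

\begin{Theorem}\label{estimate}
The vector $\cL=(\cL_\bs)_{\bs\in\cI}$ of \S\ref{SSdeform} is Diophantine over $L$.
\end{Theorem}

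\begin{proof}
The \emph{leading index} of a non-zero row vector $c$ is the largest $\bs\in\cI$ with $c_\bs\ne0$. Suppose that the theorem is false. Let $\bs_0$ be the smallest index such that no constant works for all vectors with leading index $\bs_0$. For each $E\ge1$, there are then an integer $D\ge1$ and a vector $c$ of size at most $D$, with leading index $\bs_0$, such that
\begin{equation}\label{eq:tiny}
v(c\cL)>p^{ED}.
\end{equation}
This includes the possibility that $c\cL=0$. Put $N:=\lfloor\sqrt E\rfloor D$, $w:=\wt(\bs_0)$, and $w(\br):=w-\wt(\br)\in\mathbb Z^k$.

Write $b_n=(b_{\br,n})_{\br\in\cI}:=cA_n$. This vector has leading index $\bs_0$ and size $O(D+n)$. Define
\begin{equation}\label{eq:Q}
Q_{\br,n}:=\frac{b_{\br,n}}{b_{\bs_0,n}}
=x_{n-1}^{-w(\br)}\sum_{\bu\,:\,(\br,\bu)\in\cI}\frac{c_{(\br,\bu)}}{c_{\bs_0}}\,\cL_{\bu,<n}.
\end{equation}
From $\cL_{(a,\bu),<n+1}=\cL_{(a,\bu),<n}+x_n^a\cL_{\bu,<n}$ we obtain, for all $n\ge1$,
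\begin{equation}\label{eq:Qrec}
Q_{\br,n+1}=(t-\theta_n)^{w(\br)}Q_{\br,n}+\sum_{a\,:\,(\br,a)\in\cI}(t-\theta_n)^{w(\br)-a}Q_{(\br,a),n}.
\end{equation}

\emph{Step 1: for large $E$, we have $Q_{\br,n}\in L^{p^n}(t)$ for all $n\le N$.}
Let $j<p^n$. The coefficients of $G_n$ are $p^n$-th powers, so \eqref{eq:split} gives
\[
(\partial^jb_n)G_n=\partial^j(b_nG_n)=\partial^j(\Pi_n\,c\cL).
\]
Put
\[
b':=b_{\bs_0,n}\,\partial^jb_n-(\partial^jb_{\bs_0,n})\,b_n,\qquad c':=b'\adj(A_n).
\]
As $A_n$ is lower triangular, both vectors are supported on indices smaller than $\bs_0$. By Lemma \ref{hyper}~(3), $c'$ has size $O(D+n)$. We also have $\Pi_n\,c'\cL=\det(A_n)\,b'G_n$. Lemma \ref{hyper}~(2) and \eqref{eq:tiny} therefore give
\[
v(c'\cL)\ge p^{ED}-p^{O(D+n)}.
\]
If $c'\ne0$, the minimality of $\bs_0$ gives $v(c'\cL)\le p^{O(D+n)}$. For $n\le N$ and large $E$, these bounds are incompatible. So $c'=0$, and hence $b'=0$.

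As this holds for all $j<p^n$, we get $\cT(Q_{\br,n})\equiv Q_{\br,n}\pmod{\epsilon^{p^n}}$. The claim follows from Lemma \ref{hyper}~(1).

\emph{Step 2: passage to polynomials.}
We apply Proposition \ref{rigid} to \eqref{eq:Qrec}, by descending induction on $|\wt(\br)|$. There are three cases.
\begin{itemize}
\item If $w(\br)\notin\N^k$, then $w(\br)-a\notin\N^k$ for all $a$. The sum in \eqref{eq:Qrec} vanishes by induction, and part (2) gives $Q_{\br,n}=0$.
\item If $w(\br)=0$, the sum vanishes for the same reason, and part (1) applies.
\item If $w(\br)$ is a letter, then by induction the sum is $P(\theta_n)$ with $P$ moderate, and part (3) applies.
\end{itemize}
For large $E$ we thus obtain polynomials $Q_\br\in\F(t)[U]$ which satisfy \eqref{eq:system}, such that $Q_{\br,n}=Q_\br(\theta_n)$ for all $n\ge1$. This family is non-zero because $Q_{\bs_0}=1$.

\emph{Step 3: evaluation of $c\cL$.}
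By Proposition \ref{system}, we have $w=(q-1)\mu$. Moreover, $Q_\emptyset$ is the sum of a term $\gamma U^\mu$, with $\gamma\in\F(t)^\times$, and an $\F(t)$-linear combination of proper divisors of $U^\mu$. In $\mathbb T$ we have
\[
x_{i,n-1}^{q_i-1}\theta^{q_i^n}=\theta^{q_i}\prod_{j=1}^{n-1}\Big(1-\frac t{\theta^{q_i^j}}\Big)^{1-q_i}\longrightarrow\theta^{q_i}\Omega_i^{1-q_i}\qquad(n\to\infty).
\]
Keep $E$ fixed, and let $n\to\infty$ in \eqref{eq:Q} with $\br=\emptyset$. The proper divisors of $U^\mu$ contribute nothing in the limit, so
\[
c\cL=c_{\bs_0}\lim_{n\to\infty}x_{n-1}^wQ_\emptyset(\theta_n)
=c_{\bs_0}\,\gamma\prod_{i=1}^k\big(\theta^{q_i}\Omega_i^{1-q_i}\big)^{\mu_i}.
\]
Since $v(\gamma)=v(\Omega_i)=0$, we get $v(c\cL)\le v(c_{\bs_0})\le O(p^D)$ by \eqref{eq:liouville}. This contradicts \eqref{eq:tiny} for large $E$.
\end{proof}

\subsection{Proofs of the main theorems and consequences}\label{SSproofs}

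\begin{proof}[Proof of Theorem \ref{main}]
We check the hypotheses of Theorem \ref{criterion} for $f:=\Omega^m\cL$. Each term of the sum defining $\Omega^m\cL_\bs$ has the form
\[
\pm\theta^{-\nu}\prod_{i=1}^k\prod_{j\ge1}\big(1-t\theta^{-q_i^j}\big)^{m_{ij}},\qquad\nu\ge0,\quad0\le m_{ij}\le m.
\]
For $d\ge1$, any choice of $d$ of these linear factors includes one with $j\ge d/(km)$. So the coefficient of $t^d$ has valuation at least $p^{d/(km)}$. This is (1).

Let $\Omega_{\ge n}$ be the product of the factors of $\Omega$ with $j\ge n$. Then $\Omega^m=\pm\theta^{-\nu_n}\Pi_n\Omega_{\ge n}^m$ with $0\le\nu_n\le p^{O(n)}$. By \eqref{eq:split}, we have $f=B_ng_n$ with
\[
B_n:=\pm\theta^{(p^n-1)\nu_n}A_n,\qquad g_n:=\theta^{-p^n\nu_n}\Omega_{\ge n}^mG_n.
\]
The coefficients of $g_n$ lie in $K_\infty^{p^n}$, and $g_n$ converges everywhere by the estimate just given. This is (2). Property (3) follows from Theorem \ref{estimate}, because $v(\Omega)=0$.

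As $m$ and $L$ are arbitrary and $\Omega(\theta)\ne0$, the values $\Li(\bs)$ with $\bs$ reduced are linearly independent over every finite Galois extension $L$ of $K$. Any finite extension of $K$ is contained in $L(\theta^{1/p^\kappa})$ for some such $L$ and some $\kappa$. The elements $\theta^{j/p^\kappa}$ with $0\le j<p^\kappa$ are linearly independent over $\hat L$, since $\partial^1\theta=1$ shows that $\theta\notin\hat L^p$. A linear relation over $L(\theta^{1/p^\kappa})$ among elements of $K_\infty$ therefore splits into relations over $L$. This proves the linear independence over $\overline K$.

The assertions on the basis and on the relations now follow from Lemmas \ref{samespan} and \ref{relations} and Proposition \ref{spanning}. Finally, the letters $a\not\equiv0\pmod q$ have the generating series $\prod_i(1-X_i)^{-1}-\prod_i(1-X_i^{q_i})^{-1}$. Counting words in these letters gives \eqref{eq:hilbert}.
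\end{proof}

\begin{proof}[Proof of Theorem \ref{mainalg}]
We follow \cite[\S\S3--4]{Lai}, with one Euler identity for each constant field. By Theorem \ref{main}, the graded algebra $\overline K\otimes_K\cZ$ embeds in $\mathbb C_\infty$.

Put $\mathfrak m:=\bigoplus_{w\ne0}\cZ_w$ and $z_i:=\Li(y_i)$. As $y_i$ is reduced, we have $z_i\ne0$. Choose homogeneous elements $g_1,g_2,\ldots$ which lift a basis of $\mathfrak m/(\mathfrak m^2+\sum_iKz_i)$, ordered so that $|\wt(g_j)|$ is non-decreasing. The $z_i$ and the $g_j$ generate $\cZ$. We show that they are algebraically independent.

Let $\varepsilon\colon\cZ\to K$ be the projection to weight zero. Let $\ell_j\colon\cZ\to K$ be the linear form which kills $K+\mathfrak m^2+\sum_iKz_i$ and satisfies $\ell_j(g_{j'})=\delta_{jj'}$. Then
\[
\gamma_j:=(\varepsilon+\eta\ell_j)\circ\Li\colon\fH\to K[\eta]/(\eta^2)
\]
is an algebra homomorphism which satisfies the hypotheses of Lemma \ref{relations}. By Theorem \ref{main}, the elements \eqref{eq:relation} span the kernel of $\Li$. So $(\Li\otimes\gamma_j)\Delta$ factors through $\cZ$, and its coefficient of $\eta$ is a $K$-derivation $\nabla_j$ of $\cZ$:
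\[
\nabla_j\Li(\bs)=\sum_{(\br,\bu)=\bs}\Li(\br)\,\ell_j(\Li(\bu)).
\]
This derivation kills every $z_i$, lowers weights by $\wt(g_j)$, and equals $\ell_j$ on $\cZ_{\wt(g_j)}$. Hence $\nabla_jg_{j'}=\delta_{jj'}$ for $j'\le j$.

Suppose that $F(z,g)=0$ for a non-zero $F\in\overline K[Z_1,\dots,Z_k,Y_1,\dots,Y_n]$. Give $Z_i$ and $Y_j$ the weights of $z_i$ and $g_j$. We may take $F$ homogeneous of a weight $w\neq0$ with $|w|$ minimal. Apply $\nabla_1,\dots,\nabla_n$ to the relation. As the matrix $(\nabla_jg_{j'})$ is unitriangular, every $\partial F/\partial Y_j$ vanishes at $(z,g)$. Euler's identity for the $i$-th coordinate of the weight is
\[
w_iF=(q_i-1)Z_i\frac{\partial F}{\partial Z_i}+\sum_j\wt(g_j)_i\,Y_j\frac{\partial F}{\partial Y_j}.
\]
It shows that $\partial F/\partial Z_i$ also vanishes at $(z,g)$. By minimality, all partial derivatives of $F$ are the zero polynomial. Since $\overline K$ is perfect, we have $F=F_1^p$. Then $F_1(z,g)=0$, which contradicts minimality.

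Thus $\cZ$ is the polynomial ring on the $z_i$ and the $g_j$. Comparing Hilbert series shows that $n_w$ of these generators have weight $w$. The generators with weights in $W$ generate the same algebra as the spaces $\cZ_w$ with $w\in W$. This gives the transcendence degree. In the same way, the generators with weights in $\N e_i$ generate $\cZ^{(i)}$, which gives the last assertion.
\end{proof}

The $(q_i-1)$-th power of the Carlitz period of $\F_{q_i}[\theta]$ lies in $K^\times z_i$ (\cite{Carlitz}). So the last assertion of Theorem \ref{mainalg} contains the additivity of transcendence degrees proved in \cite{Matsuzuki}. It also shows that mixing the constant fields produces new numbers.

\begin{Corollary}\label{cor:new}
Let $\bs$ be a reduced index whose weight has at least two non-zero coordinates. Then $\Li(\bs)$ is transcendental over the field generated over $\overline K$ by Thakur's MZV's for all the rings $\F_{p^n}[\theta]$, $n\ge1$.
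\end{Corollary}

\begin{proof}
An algebraic relation involves finitely many constant fields. Enlarging the list $l_1,\dots,l_k$ keeps $\bs$ reduced, so we may assume that all these fields are in the list. By Theorem \ref{mainalg}, it is then enough to show that $\Li(\bs)\notin\cZ^{(1)}\otimes\cdots\otimes\cZ^{(k)}$.

Put $w:=\wt(\bs)$. The weight $w$ part of this tensor product is spanned by the values $\Li(\br_1*\cdots*\br_k)$, where $\br_i$ is reduced of weight $w_ie_i$. Each product $\br_1*\cdots*\br_k$ is a sum of at least two distinct reduced indices, all with coefficient $1$. Any one of these indices determines $\br_1,\dots,\br_k$ by projection to the coordinates, so different products have disjoint supports. No linear combination of them equals the single index $\bs$. The claim follows from Theorem \ref{main}.
\end{proof}

Corollary \ref{cor:new} applies to each of the three sums on the right of \eqref{eq:intro} when $q\ne q'$. We have not determined whether these numbers are also transcendental over the field generated by the periods of all $t$-motives over $\overline K$.

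\end{document}
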